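\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tl}{\overleftarrow{T}}
\newcommand{\Tr}{\overrightarrow{T}}
\newcommand{\eps}{\varepsilon}

\title{Fast sublinear-space text indexing with mismatches and edits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study approximate text indexing when the text is read-only and the index has to be much smaller than the text. For a text of length $n$, a constant $k$, and a parameter $\tau$, we may store $\Oh(n/\tau)$ words in order to answer the following queries: Given a pattern of length $m$, report its $\occ$ occurrences with at most $k$ errors. Bibbens, Borevitz, and McCauley (2026) obtained query time $\Ot(m+\tau^4+\tau^3\occ)$ for mismatches. We obtain
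\[
\Ot\Big(m+\min\big\{\tau^3/m^2,\ \tau\sqrt{n/m}\big\}+(\tau+\tau^2/m)\cdot\occ\Big)
\]
for both mismatches and edits. In particular, $n^{1/2+\eps}$ words suffice to search polynomially faster than by scanning the text, where the earlier bound needs $n^{3/4+\eps}$. We also show that, at any pattern length where the middle term dominates, improving it polynomially would improve the best known trade-off for function inversion.
\end{abstract}

\section{Introduction}\label{sec:intro}

Searching a fixed text for approximate copies of a pattern is a basic task in bioinformatics and information retrieval. For large texts the limiting resource is often the size of the index. It is then natural to leave the text in any representation that gives random access to its letters, and to ask how fast one can search with a small amount of extra information. G\'al and Miltersen~\cite{GM} studied this question for exact matching. We study it in the presence of errors, in the following form.

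\medskip\noindent
\textbf{Sublinear-space text indexing with $k$ errors.} Fix a constant $k\ge0$ and either the Hamming or the edit distance. The input is a read-only text $T$ of length $n$ and an integer $1\le\tau\le n$. We must build an index of $\Oh(n/\tau)$ words for the following queries: Given a pattern $P$ of length $m$, report every position of $T$ where a substring at distance at most $k$ from $P$ starts. These positions are called \emph{occurrences}, and $\occ$ denotes their number.
\medskip

Most work on approximate indexing uses at least linear space. The $k$-errata tree of Cole, Gottlieb, and Lewenstein~\cite{CGL} takes $\Oh(n\log^k n)$ words and has query time $\Oh(m+\log^k n\log\log n+\occ)$. For mismatches, Kociumaka and Radoszewski~\cite{KR} lowered the space to $\Oh(n\log^{k-1}n)$. For constant alphabets, Chan et al.~\cite{Chan} reached $\Oh(n)$ words, and even $\Oh(n)$ bits, with slower queries.

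The two results closest to ours both involve \emph{function inversion}. There one stores $S$ bits of advice about a function on a domain of size $N$, and must find a preimage of a given value using few evaluations of the function. Up to logarithmic factors, the best known number of evaluations is
\begin{equation}\label{eq:inv}
\min\big\{(N/S)^3,\ N^{3/2}/S\big\},
\end{equation}
due to Fiat and Naor~\cite{FN} and to Golovnev et al.~\cite{GGPS}, respectively. Corrigan-Gibbs and Kogan~\cite{CK} showed that \emph{exact} search for patterns of \emph{logarithmic} length is equivalent to function inversion, which gives query time $\Ot(\tau^3)$ for that case. Recently, Bibbens, Borevitz, and McCauley~\cite{BBM} applied function inversion to the $k$-errata tree and obtained the first sublinear-space index for mismatches. It is correct with high probability and has query time $\Ot(m+\tau^4+\tau^3\occ)$. This leaves a polynomial gap, and the question whether errors and longer patterns force us above the trade-off~\eqref{eq:inv}.

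\subsection{Our contribution and techniques}

We close this gap. For both distances and any integer alphabet, we give an index of $\Oh(n/\tau)$ words with query time
\[
\Ot\Big(m+\min\big\{\tau^3/m^2,\ \tau\sqrt{n/m}\big\}+(\tau+\tau^2/m)\cdot\occ\Big)
\]
(Theorem~\ref{th:main}). The queries are deterministic and always correct. With $n^{3/4}$ words, for instance, the bound of~\cite{BBM} is no better than scanning the text. Our index finds an occurrence in $\Ot(m+n^{3/4})$ time for every pattern, and in $\Ot(n^{1/2})$ time when $m=n^{1/8}$. For the edit distance we know of no earlier worst-case trade-off of this kind for patterns of all lengths.

The middle term equals $m$ times~\eqref{eq:inv} for $N=n/m$ and $S=n/\tau$. Theorem~\ref{th:lower} gives a converse: an index that reads $Q$ letters per query yields an inverter for these parameters that makes $\Ot(1+Q/m)$ evaluations. Our search time is thus optimal up to subpolynomial factors unless~\eqref{eq:inv} can be improved. We stress that this optimality is conditional and does not cover the cost per occurrence. Also, $\Ot$ hides factors $\log^{\Oh(k+1)}n$, so we claim no improvement over~\cite{BBM} when $\tau$ is a small power of $\log n$.

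Our starting point is the entropy-bounded dictionary of Gawrychowski, Landau, and Starikovskaya~\cite{GLS}. They detach the $k$-errata tree from the strings. An entry of their tree is a pointer into the input together with a mismatch credit, only sampled suffixes are indexed, and the last step is a look-up by key whose answer is then verified deterministically. We push this design to the point where almost nothing is stored.

In Section~\ref{sec:errata} we show that a small sample of the errata tree suffices to give every string, sampled or not, a few look-up keys. Computing the keys of a string takes $\Ot(m)$ time, since we have to read it. In Section~\ref{sec:anchors} we compensate by sampling only $\Ot(n/m)$ suffixes, in such a way that a query needs to try only $\Oh(1)$ splits of the pattern. The main difficulty there is periodicity under the edit distance. In Section~\ref{sec:index} we replace the look-up table by function inversion. The cost of inversion is cubic in the size of the domain but linear in the cost of an evaluation, which is the source of the factor $1/m^2$. Section~\ref{sec:lower} proves the converse.

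\subsection{Related work}

Several ingredients come from earlier work. Cutting off the bottom of an errata tree and recovering it by inversion is the idea of~\cite{BBM}, who also use medians in place of heavy paths. Aronov et al.~\cite{ACDI} combine inversion with dyadic intervals to search in implicit sets. Our choice of suffixes is modelled on string synchronizing sets~\cite{KK19} and on the anchors that~\cite{KR} use for long patterns with mismatches; see~\cite{CKW} for periodicity under the edit distance. Charalampopoulos et al.~\cite{SRA} combine synchronizing sets with inversion for an exact-matching primitive in asymmetric streaming. Rebuilding a random sample at query time is the idea of~\cite{GGPS}.

Function inversion goes back to Hellman~\cite{Hellman}. Reporting all preimages is studied in~\cite{BBM,DGYZ}. The recent works~\cite{Kuszmaul,NS} gain logarithmic factors and leave the exponents in~\eqref{eq:inv} unchanged. The best general lower bound, about $N/S$ evaluations, is due to Yao~\cite{Yao}.

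\section{Preliminaries}\label{sec:prelim}

We use the word RAM with words of $\Theta(\log n)$ bits. Letters are integers bounded by $n^{\Oh(1)}$, and a letter of $T$ can be read in constant time. The size of an index is the number of words kept between queries, not counting $T$. Constants may depend on $k$. We write $[N]=\{0,\dots,N-1\}$.

Strings are indexed from $0$. We write $V[i,j)$ for $V[i]\cdots V[j-1]$ and $V^R$ for the reverse of $V$. An integer $p\ge1$ is a \emph{period} of $V$ if $V[i]=V[i+p]$ whenever both letters exist. If $V$ has periods $p,p'$ and $p+p'\le|V|$, then $\gcd(p,p')$ is also a period~\cite{FW}.

Let $d$ be the chosen distance. For an infinite string $X$ and a finite string $Y$, let $\delta(X,Y)$ be the least distance between $Y$ and a prefix of $X$. (For the Hamming distance, the prefix has length $|Y|$.) The \emph{moves} are the pairs $(1,1),(1,0),(0,1)$ for the edit distance, and only $(1,1)$ for the Hamming distance. The usual recurrence for $d$ gives the following.

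\begin{fact}\label{fct:greedy}
Let $Y$ be non-empty. If $X[0]=Y[0]$, then removing the first letter of both strings does not change $\delta(X,Y)$. Otherwise there is a move $(\alpha,\beta)$, called \emph{optimal}, such that removing the first $\alpha$ letters of $X$ and the first $\beta$ letters of $Y$ decreases $\delta(X,Y)$ by one.
\end{fact}

We reserve two letters $\$$ and $\star$ that occur neither in $T$ nor in $P$, and set $T[i]=\$$ for all integers $i\notin[n]$. For an integer $a$, let $\Tr_a=T[a]T[a+1]\cdots$ and $\Tl_a=T[a-1]T[a-2]\cdots$. We call an integer $i$ a \emph{match} if $\delta(\Tr_i,P)\le k$.

Queries with $m\le k$ or $m>n+k$ are trivial, so we assume $k<m\le n+k$. Since each $\$$ costs an error, all matches lie in $[-k,n)$, and for the Hamming distance in $[-k,n-m+k]$. The occurrences are exactly the matches in $[0,n)$ for the edit distance, and those in $[0,n-m]$ for the Hamming distance. It therefore suffices to find all matches and discard at most $2k$ of them.

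\begin{lemma}[\cite{BGSV}]\label{lm:lce}
In $\Ot(n)$ expected time one can build a structure of $\Oh(n/\tau)$ words that returns, without error, the length of the longest common prefix of two suffixes of $T$ in $\Oh(\tau\log n)$ time.
\end{lemma}

\begin{fact}[\cite{BR}]\label{fct:tail}
Let $q\ge4$ be even and let $Z$ be a sum of $q$-wise independent indicators with $\mathbb{E}Z=\mu$. Then $\Pr[|Z-\mu|\ge A]\le8\big((q\mu+q^2)/A^2\big)^{q/2}$ for all $A>0$. In particular, $\Pr[|Z-\mu|\ge\mu/2+8q]\le8\cdot2^{-q}$.
\end{fact}

Throughout, $q$ is an even integer equal to a sufficiently large constant times $\log n$. The next two lemmas use known arguments, and we prove them in Appendix~\ref{sec:appendix}. The second is a reporting form of the bound of Fiat and Naor~\cite{FN} for functions with small preimages.

\begin{lemma}\label{lm:sample}
Let $D\le n^{\Oh(1)}$, let $t\ge1$, and fix any total order on $[D]$. There is a set of $\Ot(1+D/t)$ elements, called a \emph{$t$-sample}, that contains at least one and at most $\Oh(\log n)$ out of every $t$ consecutive elements. It can be generated in $\Ot(1+D/t)$ time from a description of $\Oh(\log n)$ words.
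\end{lemma}

The \emph{rank} of an element is the number of sampled elements smaller than it. At most $t$ elements have the same rank.

\begin{lemma}\label{lm:rainbow}
Let $D\le n^{\Oh(1)}$, and let $G\colon[D]\to[D+1]$ take each value at most $\Delta$ times. For every integer $1\le\rho\le D$ there are tables of $\Ot(D/\rho+\Delta\rho)$ words from which any set $G^{-1}(y)$ can be listed deterministically with $\Ot(\Delta\rho^2)$ evaluations of $G$ and $\Ot(\Delta\rho^2)$ further time.
\end{lemma}

\section{The $k$-errata tree: Keeping only a sample}\label{sec:errata}

Consider infinite strings $X_0,\dots,X_{N-1}$, where $N\le n^{\Oh(1)}$. Each consists of the first $\ell$ letters of some $\Tr_a$ or $\Tl_a$, followed by $\$\$\cdots$. We assume that the position $a$ and the direction of $X_v$ can be computed from $v$ in $\Ot(\ell)$ time. A \emph{request} is a pair $(Y,e)$, where $Y$ is a string of length at most $\ell$ that does not contain $\star$, and $0\le e\le k$. This section proves the following.

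\begin{lemma}\label{lm:keys}
For every $t\ge1$ there is a structure of $\Ot(1+N/t)$ words, called the \emph{skeleton}, that assigns a set of keys $K(v)$ to every $v\in[N]$ and a set of keys $K(Y,e)$ to every request. Each set consists of $\Ot(1)$ keys of $\Oh(1)$ words and is computable in $\Ot(\ell)$ time. For every request:
\begin{enumerate}
\item[(a)] if $\delta(X_v,Y)\le e$, then $K(v)\cap K(Y,e)\ne\emptyset$;
\item[(b)] only $\Ot(t)$ indices $v$ satisfy both $K(v)\cap K(Y,e)\ne\emptyset$ and $\delta(X_v,Y)>e$.
\end{enumerate}
The skeleton can be rebuilt in $\Ot(\ell(1+N/t))$ time from a description of $\Ot(1)$ words.
\end{lemma}

\paragraph{Intuition.} When two strings part ways in a trie, at least one of them leaves a heavy path. A string does so only $\Oh(\log n)$ times, so it can afford to try every correction at each of these places. This is the principle of~\cite{CGL}. We apply it to a trie of sampled strings. Two strings may now fall off the trie together before their first difference. In that case, however, they lie between the same two sampled strings, where there are at most $t$ candidates.

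\paragraph{Data structure.} Let $\Sa$ be a sorted list of infinite strings. If some members of $\Sa$ start with a string $\pi$, let $h(\pi)$ be the letter that follows $\pi$ in the median of these members. Otherwise $h(\pi)$ is undefined. A position $p$ of a string $V$ is an \emph{exit} if $h(V[0,p))$ is defined and differs from $V[p]$. At an exit, the members starting with $V[0,p+1)$ all lie strictly on one side of the median, so they are at most half of those starting with $V[0,p)$. Hence $V$ has $\Oh(\log(2+|\Sa|))$ exits.

We work with pairs $(V,c)$, where the \emph{cost} $c$ plays the role of the credits of~\cite{GLS}. The \emph{children} of $(V,c)$ with respect to $\Sa$ are the pair itself and, for each exit $p$ with $h=h(V[0,p))$, the results of the following operations:
\begin{enumerate}
\item replace $V[p]$ by $h$;
\item delete $V[p]$ (edit distance only);
\item insert $h$ in front of $V[p]$ (edit distance only);
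\item replace $V[p]$ by $\star$.
\end{enumerate}
Each operation adds one to the cost, except that operation~4 is free for strings derived from a request.

The only \emph{$0$-variant} of a string $V$ is $(V,0)$. For $j=0,\dots,k$ in turn, we list the $j$-variants of all strings $X_v$, order the entries lexicographically with ties broken by their index in the list, and let $\Sa_j$ be a sorted $t$-sample. For $j<k$, the \emph{$(j+1)$-variants} of a string are the children of its $j$-variants with respect to $\Sa_j$. We pad all lists of children to the same length $\Oh(\log n)$ by repetition. An entry is then indexed by $v$ and a sequence of $j$ choices, and each string has $\Ot(1)$ variants.

The skeleton consists of $\Sa_0,\dots,\Sa_k$. A member is stored as its index, a position of $T$, a direction, and at most $k$ operations. It takes $\Oh(1)$ words, and any of its letters can be read in $\Oh(1)$ time.

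The set $K(v)$ contains a key $(j,c,J)$ for every $j\le k$, every $j$-variant $(X',c)$ of $X_v$, and every dyadic interval $J$ of length at most $|\Sa_j|+1$ that contains the rank of this entry.

\paragraph{Queries.} For a finite string $Y'$, let $I_j(Y')=[r,r+s]$, where $r$ members of $\Sa_j$ precede all strings starting with $Y'$, and $s$ members start with $Y'$. The set $K(Y,e)$ contains a key $(j,c,J)$ for every $j\le k$, every $j$-variant $(Y',c')$ of $Y$, every $0\le c\le e-c'$, and every $J$ in the partition of $I_j(Y')$ into $\Oh(\log n)$ dyadic intervals. Thus $K(v)$ meets $K(Y,e)$ if and only if, for some $j$,
\begin{equation}\label{eq:meet}
\begin{gathered}
\text{$X_v$ and $Y$ have $j$-variants $(X',c)$ and $(Y',c')$}\\
\text{such that $c+c'\le e$ and the rank of $X'$ is in $I_j(Y')$.}
\end{gathered}
\end{equation}

\paragraph{Analysis.} We show that the variants lose no close pair and that their costs are not too small.

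\begin{claim}\label{cl:complete}
If $\delta(X_v,Y)\le e$, then~\eqref{eq:meet} holds for some $j\le e$.
\end{claim}
\begin{proof}
Starting from $j=0$, we maintain $j$-variants with $c+c'=j$ and $\delta(X',Y')\le e-j$. If $Y'$ is a prefix of $X'$, then~\eqref{eq:meet} holds. Otherwise $j<e$, and after their longest common prefix $\pi$ the strings $X'$ and $Y'$ continue with letters $a\ne b$. If no member of $\Sa_j$ starts with $\pi$, then $I_j(Y')$ consists of exactly the rank of $X'$, and~\eqref{eq:meet} holds again. In the remaining case, take an optimal move for the parts of $X'$ and $Y'$ that follow $\pi$, and act at position $|\pi|$ as follows.
\begin{center}
\begin{tabular}{l|lll}
 & move $(1,1)$ & move $(1,0)$ & move $(0,1)$\\\hline
$h(\pi)=b$ & replace $a$ by $b$ & delete $a$ & insert $b$ into $X'$\\
$h(\pi)=a$ & replace $b$ by $a$ & insert $a$ into $Y'$ & delete $b$\\
otherwise & replace $a$ and $b$ by $\star$ & delete $a$ & delete $b$
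\end{tabular}
\end{center}
A string is changed only if $|\pi|$ is one of its exits, so we obtain $(j+1)$-variants. The total cost grows by one. The new strings consist of a common prefix followed by what the move leaves of the old ones, so $\delta$ drops by one by Fact~\ref{fct:greedy}.
\end{proof}

\begin{claim}\label{cl:sound}
If $(X',c)$ and $(Y',c')$ are variants of $X_v$ and $Y$, and $Y'$ is a prefix of $X'$, then $\delta(X_v,Y)\le c+c'$.
\end{claim}
\begin{proof}
Repeat the operations that turn $Y$ into $Y'$, skipping the free ones, and call the result $Y''$. Then $d(Y,Y'')\le c'$, and $Y''$ differs from $Y'$ only at positions where $Y'$, and hence $X'$, contains $\star$. Every $\star$ in $X'$ was written by one of the $c$ operations applied to $X_v$. For each $\star$ that ends up at a position $p<|Y'|$, let that operation write $Y''[p]$ instead. Now $c$ operations turn $X_v$ into a string starting with $Y''$, so $\delta(X_v,Y'')\le c$. The triangle inequality finishes the proof.
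\end{proof}

Claim~\ref{cl:complete} is part~(a) of Lemma~\ref{lm:keys}. For part~(b), suppose that~\eqref{eq:meet} holds and $\delta(X_v,Y)>e$. By Claim~\ref{cl:sound}, $X'$ does not start with $Y'$. It therefore does not lie between two members that start with $Y'$, so its rank is an endpoint of $I_j(Y')$. This leaves at most $2t$ entries for each of the $\Ot(1)$ variants of $Y$.

It remains to bound the time. By induction, a $j$-variant of any $X_v$ contains only $\$$ from position $\ell+j$ on, and has no exits there. We find the exits of a string by reading $\Oh(\ell)$ letters and narrowing an interval of $\Sa_j$ by binary search after each one. Ranks and intervals $I_j$ are also found by binary search. Hence all variants and keys of a string take $\Ot(\ell)$ time. To rebuild the skeleton, for $j=0,\dots,k$ we generate the sampled indices by Lemma~\ref{lm:sample}, compute their entries using $\Sa_0,\dots,\Sa_{j-1}$, and sort them. This takes $\Ot(\ell)$ time per member and completes the proof of Lemma~\ref{lm:keys}.

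\section{Sampling the suffixes}\label{sec:anchors}

Fix a power of two $M\le n+k$ and consider patterns with $M\le m<2M$. Let $N_0=\lceil n/M\rceil$. A pair of integers $(a,b)$ with $0\le b\le m$ is a \emph{hit} if
\[
\delta\big(\Tl_a,P[0,b)^R\big)+\delta\big(\Tr_a,P[b,m)\big)\le k.
\]
Joining two alignments, or cutting one in two, gives the following.

\begin{fact}\label{fct:hit}
If $(a,b)$ is a hit, then there is a match $i$ with $|a-b-i|\le k$. If $i$ is a match and $0\le b\le m$, then there is a hit $(a,b)$ with $|a-b-i|\le k$.
\end{fact}

Sampling the suffixes at regular intervals, as in~\cite{GLS}, would force a query to try $\Theta(M)$ values of $b$. We let the content of the text decide instead.

\begin{lemma}\label{lm:anchors}
A description of $\Ot(1)$ words defines a list of integers $a(0),\dots,a(N-1)$ with $N_0\le N=\Ot(N_0)$. Each $a(v)$ is computable in $\Ot(M)$ time, and each integer appears $\Ot(1)$ times. Given $P$, we can compute in $\Ot(M)$ time sets $\B\subseteq[m+1]$ and $\Pi$ of $\Oh(1)$ integers such that every match is the last element of a sequence of matches in which:
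\begin{enumerate}
\item the first element is within $k$ of $a(v)-b$ for some hit $(a(v),b)$ with $b\in\B$;
\item each further element is within $2k$ of $i'+p$, where $i'$ is the preceding element and $p\in\Pi$.
\end{enumerate}
\end{lemma}

\paragraph{Construction.} The \emph{pieces} of the text are the strings $T[(c-1)M,(c+4)M)$ for integers $-k\le c\le n/M$. Positions in a piece are numbered as in $T$. If $M<8(k+1)$, we list all positions of all pieces and take $\B=\Pi=\{0\}$, and the lemma is immediate. So assume $M\ge8(k+1)$ and let $u=\lfloor M/(4k+4)\rfloor$. The \emph{parts} of $P$ are its first $k+1$ consecutive blocks of length $4u$. A \emph{gram} is a substring of length $3u$. It is \emph{periodic} if it has a period at most $u$. We define two types of \emph{anchors}.

\emph{Anchors of type 1.} Choose a Karp--Rabin fingerprint~\cite{KarpRabin}, modulo a prime polynomial in $n$, that is injective on the grams of the pieces. We apply a random polynomial of degree less than $q$ to the fingerprint of a gram, and \emph{mark} the gram if the value is below a threshold. The threshold is the least one that gives probability at least $\min\{1,16q/u\}$.

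Two equal grams that start at most $u$ positions apart are periodic. So a substring of length $4u$ without periodic grams has $u+1$ distinct grams. By Fact~\ref{fct:tail} and a union bound, we can fix the polynomial so that every such substring of a piece contains a marked gram, and every piece contains $\Oh(\log n)$ distinct marked grams.

The type-1 anchors of a piece are the starting positions of its marked non-periodic grams. A non-periodic gram occurs $\Oh(M/u)=\Oh(1)$ times in a piece, so there are $\Oh(\log n)$ of these anchors. The type-1 anchors of $P$ are the starting positions of the first marked gram inside each part, if there is one.

\emph{Anchors of type 2.} Let $V$ be a piece or the pattern. A \emph{seed} of $V$ is a substring $V[x,x+2u)$ such that $u$ divides $x$ and its smallest period $p$ is at most $u$. Let $U$ be the two-way infinite string with period $p$ in which $U[0,p)$ is the lexicographically least rotation of $V[x,x+p)$. Choose $z$ with $V[x,x+2u)=U[z,z+2u)$. Only $z\bmod p$ will matter.

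Fix a direction $\eta\in\{1,-1\}$. To \emph{slide} a pair $(x,z)$ is to add $(\eta,\eta)$ to it for as long as $x$ is a position of $V$ and $V[x]=U[z]$. A \emph{walk} begins with the pair of a seed and slides. Then, at most $k$ times, it adds $(\eta\alpha,\eta\beta)$ for some move $(\alpha,\beta)$ and slides again. Any pair at which a slide of some walk ends is a \emph{stop}. There are $\Oh(1)$ seeds, and each has $\Oh(3^k)$ stops. A stop $(x,z)$ contributes the following type-2 anchors: $x$ itself, and $x+e$ for every $0<e<2p$ such that $p$ divides $z+e$.

\medskip
We let $\B$ be the set of anchors of $P$ that lie in $[0,m]$, and let $\Pi$ consist of $0$ and the smallest periods of the seeds of $P$. For each piece we list all integers within $3k$ of one of its anchors. We pad these lists with the first position of the piece to a common length $\Oh(\log n)$, and concatenate them to get $a(0),\dots,a(N-1)$.

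The anchors of a piece or of $P$ are found in $\Ot(M)$ time: one pass computes the fingerprints, and then $\Oh(\log n)$ periods, least rotations, and slides take linear time each. An anchor is within $\Oh(M)$ of its piece, so no integer is listed more than $\Oh(\log n)$ times.

\begin{proof}[Proof of Lemma~\ref{lm:anchors}]
Only the existence of the sequence remains to be shown. Call a match $i$ \emph{anchored} if $|a-b-i|\le2k$ for an anchor $a$ of some piece and some $b\in\B$. By Fact~\ref{fct:hit} there is then a hit $(a',b)$ with $|a'-b-i|\le k$. As $|a'-a|\le3k$, the integer $a'$ is listed. Hence an anchored match can be the first element of a sequence.

Let $i$ be any match and let $W$ be the piece with $c=\lfloor i/M\rfloor$. Fix an alignment of $P$ with a prefix of $\Tr_i$ of cost at most $k$. It aligns one of the $k+1$ parts, call it $C$, with an exact copy in $W$. If $C$ has no periodic gram, then it has a marked gram. The first one gives an anchor $b$ of $P$ and an anchor $a$ of $W$ with $|a-b-i|\le k$, so $i$ is anchored.

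Suppose now that $C$ has a gram with smallest period $p\le u$. Let it start at $x_0$ in $W$ and at $y_0$ in $P$, so that $|x_0-y_0-i|\le k$ and $(x_0,y_0)$ is a hit. Having length $3u$, the gram contains a seed of $W$ and a seed of $P$. The smallest period of either seed divides $p$ by~\cite{FW}, so it is a period of the gram and equals $p$. Both seeds therefore define the same string $U$, and $p\in\Pi$. Let the gram be $U[z_0,z_0+3u)$.

\emph{Comparing three strings at once.} Start with $(x,y,z)=(x_0,y_0,z_0)$ and repeat the following while $y<m$.
\begin{enumerate}
\item If $T[x]=P[y]=U[z]$, add $(1,1,1)$ to the triple.
\item If both $T[x]$ and $P[y]$ differ from $U[z]$, halt.
\item Otherwise $T[x]\ne P[y]$. Let $(\alpha,\beta)$ be an optimal move for $\Tr_x$ and $P[y,m)$. If $P[y]=U[z]$, add $(\alpha,\beta,\beta)$ and charge the step to $W$. If $T[x]=U[z]$, add $(\alpha,\beta,\alpha)$ and charge the step to $P$.
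\end{enumerate}
We also run the mirror image of this process to the left, from $(x_0-1,y_0-1,z_0-1)$ and while $y\ge0$. Since $(x_0,y_0)$ is a hit, Fact~\ref{fct:greedy} shows that the two runs make at most $k$ charged steps in total. Thus $|x-y-i|\le2k$ at all times, and $x$ stays inside $W$.

At a step charged to $W$, the pair $(x,z)$ cannot slide and makes a move, while $(y,z)$ slides by one or stays in place. The same holds with the roles exchanged. So, after the initial steps inside the gram, $(x,z)$ follows a walk of $W$ and $(y,z)$ follows a walk of $P$. If a run halts by rule~2, both pairs are stops. Then $x$ and $y$ are anchors, and $i$ is anchored.

\emph{Shifting by periods.} Otherwise the runs end in triples $(x_1-1,-1,z_1-1)$ and $(x_2,m,z_2)$, where $|x_1-i|\le2k$. Let $Z=U[z_1,z_2)$, and let $k_W$ and $k_P$ count the steps charged to $W$ and to $P$. The runs align $T[x_1,x_2)$ with $Z$ at cost $k_W$, and $P$ with $Z$ at cost $k_P$. Since $k_W+k_P\le k$, every substring of the text within distance $k_W$ of $Z$ starts at a match.

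Slide $(x_1-1,z_1-1)$ to the left in $W$. We reach a stop $(x^*,z^*)$ with $x^*-z^*=x_1-z_1$, and $T[x^*+1,x_2)$ is aligned with $U[z^*+1,z_2)$ at cost $k_W$. Let $s\ge0$ be the largest integer with $z_1-sp>z^*$. For $0\le r\le s$, restrict this alignment to $U[z_1-rp,z_2-rp)=Z$. This gives a match $i_r$ with $|i_r-(x_1-rp)|\le k$, and we may take $i_0=x_1$. The sequence $i_s,i_{s-1},\dots,i_0,i$ satisfies condition~2 of the lemma.

Finally we check that $i_s$ is anchored. The pair $(-1,z_1-1)$ is a stop of $P$. So the integer $b\in[p]$ for which $p$ divides $z_1+b$ is in $\B$. Put $e=z_1-sp+b-z^*$. Then $0<e<2p$ and $p$ divides $z^*+e$, so $a=x^*+e$ is an anchor of $W$. We have $a-b=x_1-sp$, which is within $k$ of $i_s$.
\end{proof}

\section{The index}\label{sec:index}

We first extend Lemma~\ref{lm:rainbow} to functions that may take a value many times.

\begin{lemma}\label{lm:list}
Let $D\le n^{\Oh(1)}$, let $F$ map $[D]$ to keys of $\Oh(1)$ words, and let $\R$ be a sorted $t$-sample of the pairs $(F(x),x)$ in lexicographic order. For every integer $1\le\rho\le D$ there are tables of $\Ot(D/\rho+t\rho)$ words that, together with $\R$, allow us to enumerate $F^{-1}(\kappa)$ for any key $\kappa$. Producing $z$ elements, or all of them if there are fewer, takes $\Ot(\rho^2(t+z))$ evaluations of $F$ and as much further time.
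\end{lemma}
\begin{proof}
Let $G(x)$ be the rank of $(F(x),x)$. It is computed by one evaluation of $F$ and a binary search in $\R$. Apply Lemma~\ref{lm:rainbow} to $G$ with $\Delta=t$.

Suppose that $r$ members of $\R$ have a key smaller than $\kappa$ and $s$ members have key $\kappa$. We list $G^{-1}(r),\dots,G^{-1}(r+s)$ in turn, and output the elements with key $\kappa$ in increasing order. Each of these sets but the last contributes a member of $\R$ to the output. The first $z$ outputs are consecutive in the order, so they include $\Ot(1+z/t)$ members of $\R$. Hence we list $\Ot(1+z/t)$ sets, at cost $\Ot(t\rho^2)$ each.
\end{proof}

\subsection{Storing the samples}

We begin with the first of the two bounds in the minimum.

\begin{theorem}\label{th:cubic}
For the Hamming and for the edit distance, there is an index of $\Ot(n/\tau)$ words with query time $\Ot(m+\tau^3/m^2+(\tau+\tau^2/m)\cdot\occ)$.
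\end{theorem}

We store the structure of Lemma~\ref{lm:lce}, and a separate structure for each of the $\Oh(\log n)$ values of $M$. Fix $M$, let $\rho=\lceil\tau/M\rceil$, and let $t\ge1$ be a parameter.

\paragraph{Preprocessing.} Take the list $a(0),\dots,a(N-1)$ of Lemma~\ref{lm:anchors}. Apply Lemma~\ref{lm:keys} to the $2N$ strings $\Tl_{a(v)}$ and $\Tr_{a(v)}$, cut after $\ell=2M+k$ letters. Cutting does not affect whether $\delta\le e$ holds for $e\le k$ and a string of length at most $m$.

The keys of $v\in[N]$ are all pairs made of a key of $\Tl_{a(v)}$ and a key of $\Tr_{a(v)}$. We pad these lists by repetition to a common length $\Ot(1)$, and let $F(v,r)$ be the $r$-th key of $v$. The domain of $F$ has size $D$ with $N_0\le D=\Ot(N_0)$. Given the skeleton, $F$ can be evaluated in $\Ot(M)$ time.

If $M\ge\tau$, we set $t=1$ and store the skeleton, all values $a(v)$, and the sorted list of all pairs $(F(x),x)$. This takes $\Ot(N_0)=\Ot(n/\tau)$ words. If $M<\tau$, we apply Lemma~\ref{lm:list} to $F$.

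\paragraph{Queries.} We compute $\B$, $\Pi$, and the keys of $P$, which are the $\Ot(1)$ elements of
\[
\bigcup_{b\in\B}\ \bigcup_{e=0}^{k}\ K\big(P[0,b)^R,e\big)\times K\big(P[b,m),k-e\big).
\]
We enumerate their preimages under $F$. For each preimage $(v,r)$ and each $b\in\B$, we test whether the integers within $k$ of $a(v)-b$ are matches. Whenever a test discovers a new match $i$, we also test all integers within $2k$ of $i+p$ for every $p\in\Pi$. The matches found are kept in a search tree.

By Fact~\ref{fct:greedy}, a test reduces to $\Oh(3^k)$ longest common prefix computations between $P$ and the text, as in~\cite{LV}. Until the first match is found, we do them letter by letter in $\Oh(m)$ time. The alignment of the first match writes $P$ as a concatenation of at most $k+1$ substrings of $T$ and at most $k$ single letters. From then on, a test takes $\Oh(1)$ queries to Lemma~\ref{lm:lce}, that is, $\Ot(\tau)$ time.

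\begin{lemma}\label{lm:query}
The algorithm finds all matches. Suppose that the skeleton and $\R$ are available. As long as at most $z$ matches have been found, the time spent is $\Ot(m+\tau z)$ if $M\ge\tau$, and $\Ot(M\rho^2(t+z))$ if $M<\tau$.
\end{lemma}
\begin{proof}
Call $v$ \emph{useful} if $(a(v),b)$ is a hit for some $b\in\B$. By Lemma~\ref{lm:keys}(a), every useful $v$ shares a key with $P$ and is enumerated. Lemma~\ref{lm:anchors} then shows that every match is found.

If $v$ is enumerated but not useful, then $\Tl_{a(v)}$ or $\Tr_{a(v)}$ shares a key with one of our $\Oh(1)$ requests without meeting its bound on $\delta$. By Lemma~\ref{lm:keys}(b) there are $\Ot(t)$ such $v$. Once a useful $v$ has been processed, we have found a match within $k$ of $a(v)-b$ for some $b\in\B$, by Fact~\ref{fct:hit}. Each match accounts in this way for $\Ot(1)$ indices $v$. Hence we have enumerated $\Ot(t+z)$ preimages and made $\Ot(t+z)$ tests, only $\Ot(t)$ of them before the first match.

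The keys of $P$ and the tests take $\Ot(mt+\tau(t+z))$ time. If $M\ge\tau$, then $t=1$ and each preimage costs $\Ot(1)$. If $M<\tau$, the enumeration and the values $a(v)$ cost $\Ot(M\rho^2(t+z))$, which dominates because $\tau\le M\rho$.
\end{proof}

It remains to choose $t$ when $M<\tau$. In this case $\rho=\Theta(\tau/m)$ and $N_0=\Theta(n/m)$. If $\rho^3\le N_0$, we take $t=\rho$ and store the skeleton, $\R$, and the tables. They occupy $\Ot(N_0/\rho+\rho^2)=\Ot(n/\tau)$ words, and the query time is
\[
\Ot\big(M\rho^3+M\rho^2\occ\big)=\Ot\big(\tau^3/m^2+(\tau^2/m)\cdot\occ\big).
\]
If $\rho^3>N_0$, we store nothing for this $M$ and \emph{scan} the text: the query builds a suffix tree of $TP$ and tests all positions, in $\Ot(n)=\Ot(M\rho^3)$ time. Together with Lemma~\ref{lm:query}, this proves Theorem~\ref{th:cubic}.

\subsection{Removing the samples from the space complexity}

We needed $t\ge\rho$ only to have room for the samples. But the samples have short descriptions, so a query can rebuild them, as in~\cite{GGPS}. This gives our main result.

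\begin{theorem}\label{th:main}
Let $k\ge0$ be a constant, and fix the Hamming or the edit distance. For every read-only text of length $n$ and every $1\le\tau\le n$, there is an index of $\Oh(n/\tau)$ words that reports all occurrences of a pattern of length $m$ with at most $k$ errors, deterministically, in time
\[
\Ot\Big(m+\min\big\{\tau^3/m^2,\ \tau\sqrt{n/m}\big\}+(\tau+\tau^2/m)\cdot\occ\Big).
\]
It finds one occurrence, or establishes that there is none, within the same bound without the last term. The index can be built in $\Ot(n)$ expected time.
\end{theorem}
\begin{proof}
For $M\ge\tau$ nothing changes. For $M<\tau$, the minimum is $\Theta(M\min\{\rho^3,\rho\sqrt{N_0}\})$. If $\rho^4\le N_0$, we keep the structure of Theorem~\ref{th:cubic}. If $N_0<\rho^2$, we scan the text in $\Ot(MN_0)=\Ot(M\rho\sqrt{N_0})$ time.

In the remaining case $\rho^2\le N_0<\rho^4$, we take $t=\lceil\sqrt{N_0}/\rho\rceil$. We store the tables of Lemma~\ref{lm:list}, but only the descriptions of the skeleton and of $\R$. The space is $\Ot(N_0/\rho+\sqrt{N_0})=\Ot(N_0/\rho)=\Ot(n/\tau)$. A query first rebuilds the skeleton. It then rebuilds $\R$ by evaluating $F$ on the sampled elements and sorting. Both steps take $\Ot(MN_0/t)=\Ot(M\rho\sqrt{N_0})$ time. By Lemma~\ref{lm:query}, the rest takes $\Ot(M\rho\sqrt{N_0}+M\rho^2\occ)$ time.

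To find a single occurrence, we stop as soon as we see one. At that point $z\le2k+1$ in Lemma~\ref{lm:query}, so the term involving $z$ is absorbed.

To turn $\Ot(n/\tau)$ words into $\Oh(n/\tau)$, we run the construction with $\tau\log^c n$ in place of $\tau$, for a suitable constant $c$. If this value exceeds $n$, we always scan. That is within the claimed bound, which is always $\Omega(\tau)$.

For the construction, note that for each $M$ all anchors, variants, and values of $F$ can be computed and sorted in $\Ot(MN_0)=\Ot(n)$ time. We make the random choices one after another: fingerprints, marks, each sample, and the tables. Each choice succeeds with probability at least $1/2$ and can be checked in $\Ot(n)$ time, using a suffix tree in the case of the fingerprints. We repeat it until it succeeds.
\end{proof}

In the case $\rho^2\le N_0<\rho^4$, and when it scans, a query may use more temporary memory than the size of the index.

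\section{Faster search implies faster function inversion}\label{sec:lower}

Let $\Inv(N,S)$ be the least worst-case number of evaluations with which a deterministic, non-uniform algorithm finds a preimage of any given value of any function $f\colon[N]\to[N]$, using $S$ bits of advice that depend on $f$. Only evaluations of $f$ are counted. The next theorem extends the reduction of~\cite{CK} to long patterns and gains a factor of $m$.

\begin{theorem}\label{th:lower}
Let $k\ge0$ be a constant and fix either distance. There is $L=\Oh(\log n)$ for which the following holds whenever $L\le m\le n/6$. Suppose that binary texts of length $n$ have an index of $S\ge1$ bits whose deterministic query algorithm reads at most $Q$ letters of the text and returns an occurrence of any pattern of length $m$ that has one. Then
\[
\Inv\big(\lfloor n/(3m)\rfloor,\ \Oh(S\log n)\big)=\Oh\big((1+Q/m)\log n\big).
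\]
For texts over an alphabet of size $n$, the same holds with $L=k+1$.
\end{theorem}

Let $N=\lfloor n/(3m)\rfloor\ge2$. We hide each value of $f$ at a random place in a long block of zeros. The inverter knows these places, whereas the index has to spend about $m$ probes to find one.

\paragraph{Construction.} We need codewords $w_y$, for $y\in[N]$, of a length $L>k$, such that for $z\ne y$ no substring of $\cdots00\,w_z\,00\cdots$ is within edit distance $k$ of $w_y$. Over the large alphabet, let $w_y$ be $k+1$ copies of the letter $y+1$. Over the binary alphabet, choose the codewords at random. For a fixed $w_z$, there are $\Oh(L)$ distinct substrings whose length is within $k$ of $L$, and each is within distance $k$ of $\Oh(L^k)$ binary strings. The failure probability is $\Oh(N^2L^{k+1}2^{-L})$, which is less than one for some $L=\Oh(\log n)$.

The text consists of $N$ blocks of length $3m$, followed by zeros up to length $n$. Each block begins with $m'=\lfloor m/L\rfloor$ \emph{slots} of length $L$. Given a \emph{placement} $\pi\in[m']^N$, we write $w_{f(x)}$ in slot $\pi(x)$ of block $x$, and zeros everywhere else. The pattern for a value $y$ is $P_y=w_y0^{m-L}$.

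If $f(x)=y$, then $P_y$ occurs exactly in block $x$. Conversely, at any occurrence of $P_y$ there starts a substring within distance $k$ of $w_y$. It has length at most $2m$, so it overlaps at most one codeword. By the choice of the codewords, it does overlap one, and that codeword is $w_y$. Hence the block of the occurrence, or the next block, is a preimage of $y$.

Fix $f$. We say that a query \emph{touches} block $x$ if it reads a letter of slot $\pi(x)$ of that block. To eliminate the effect of the index, we consider many queries at once and take a union bound, in the style of the multi-instance technique (see~\cite{ACDW}). Let $\gamma=5Q/m'+\log_2N+2$.

\begin{lemma}\label{lm:touch}
For at least half of all placements, every sequence of $r\ge1$ queries $P_{y_1},\dots,P_{y_r}$ touches at most $\gamma r+S$ distinct blocks.
\end{lemma}
\begin{proof}
Fix any string of $S$ bits to serve as the index, and fix $y_1,\dots,y_r$. Run the queries for a uniformly random placement, cutting each one off after $Q$ probes. Call a block \emph{open} if it has not been touched and at most $m'/2$ of its slots have been probed. Condition on the earlier probes and on which of them touched a block. The codeword of an open block is then uniform among its unprobed slots, so the next probe touches an open block with probability at most $2/m'$.

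Let $H$ count the probes that touch an open block. We get $\mathbb{E}[2^H]\le(1+2/m')^{rQ}\le2^{3rQ/m'}$. By Markov's inequality,
\[
\Pr\big[H\ge3rQ/m'+S+r(\log_2N+2)\big]\le2^{-S}N^{-r}4^{-r}.
\]
A touched block that is not counted by $H$ has received more than $m'/2$ probes, so there are at most $2rQ/m'$ such blocks. Summing over all strings of $S$ bits, all $r$, and all sequences gives a failure probability of at most $1/3$. The true index is one of the strings considered.
\end{proof}

Call a placement \emph{good} for $f$ if it satisfies Lemma~\ref{lm:touch}. There are $N^N$ functions, so by a union bound some list of $\lceil N\log_2N\rceil+1$ placements contains a good one for every $f$. We build this list into the inverter.

Fix a good placement from the list and start with an empty set $E$. While some query $P_y$ touches more than $2\gamma$ blocks outside $E$, add all blocks that it touches to $E$. After $r\ge1$ rounds we have $2\gamma r<|E|\le\gamma r+S$. Hence $\gamma r<S$ and $|E|\le2S$.

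The advice consists of the number of the placement, the index of the resulting text, and the pairs $(x,f(x))$ for $x\in E$. This is $\Oh(S\log n)$ bits. To invert $y$, we simulate the query $P_y$. A letter outside the codewords is $0$, and a letter of a block in $E$ is known from the advice. For each of the at most $2\gamma$ other touched blocks we evaluate $f$ once. Two more evaluations turn the returned occurrence into a preimage. Since $m'\ge m/(2L)$, the total is $\Oh((1+Q/m)\log n)$, which proves Theorem~\ref{th:lower}.

\begin{thebibliography}{99}

\bibitem{ACDW}
Akshima, D.~Cash, A.~Drucker, and H.~Wee.
Time-space tradeoffs and short collisions in Merkle--Damg{\aa}rd hash functions.
In \emph{Proc. CRYPTO}, 2020.

\bibitem{ACDI}
B.~Aronov, J.~Cardinal, J.~Dallant, and J.~Iacono.
A general technique for searching in implicit sets via function inversion.
In \emph{Proc. SOSA}, 2024.

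\bibitem{BR}
M.~Bellare and J.~Rompel.
Randomness-efficient oblivious sampling.
In \emph{Proc. FOCS}, 1994.

\bibitem{BBM}
J.~Bibbens, L.~Borevitz, and S.~McCauley.
Space-efficient text indexing with mismatches using function inversion.
arXiv:2604.01307, 2026.

\bibitem{BGSV}
P.~Bille, I.~L. G{\o}rtz, B.~Sach, and H.~W. Vildh{\o}j.
Time-space trade-offs for longest common extensions.
\emph{J. Discrete Algorithms}, 25:42--50, 2014.

\bibitem{Chan}
H.-L. Chan, T.-W. Lam, W.-K. Sung, S.-L. Tam, and S.-S. Wong.
A linear size index for approximate pattern matching.
In \emph{Proc. CPM}, 2006.

\bibitem{SRA}
P.~Charalampopoulos et al.
Suffix random access via function inversion: A key for asymmetric streaming string algorithms.
2026.

\bibitem{CKW}
P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz.
Faster approximate pattern matching: A unified approach.
In \emph{Proc. FOCS}, 2020.

\bibitem{CGL}
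R.~Cole, L.-A. Gottlieb, and M.~Lewenstein.
Dictionary matching and indexing with errors and don't cares.
In \emph{Proc. STOC}, pages 91--100, 2004.

\bibitem{CK}
H.~Corrigan-Gibbs and D.~Kogan.
The function-inversion problem: Barriers and opportunities.
In \emph{Proc. TCC}, 2019.

\bibitem{DGYZ}
I.~Dinur, A.~Golovnev, C.~Yan, and Y.~Zhu.
Function inversion reporting.
arXiv:2611.13294, 2026.

\bibitem{FN}
A.~Fiat and M.~Naor.
Rigorous time/space trade-offs for inverting functions.
\emph{SIAM J. Comput.}, 29(3):790--803, 2000.

\bibitem{FW}
N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
\emph{Proc. Amer. Math. Soc.}, 16:109--114, 1965.

\bibitem{GM}
A.~G\'al and P.~B. Miltersen.
The cell probe complexity of succinct data structures.
\emph{Theoret. Comput. Sci.}, 379(3):405--417, 2007.

\bibitem{GLS}
P.~Gawrychowski, G.~M. Landau, and T.~Starikovskaya.
Fast entropy-bounded string dictionary look-up with mismatches.
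In \emph{Proc. MFCS}, pages 66:1--66:15, 2018.

\bibitem{GGPS}
A.~Golovnev, S.~Guo, S.~Peters, and N.~Stephens-Davidowitz.
Revisiting time-space tradeoffs for function inversion.
In \emph{Proc. CRYPTO}, 2023.

\bibitem{Hellman}
M.~E. Hellman.
A cryptanalytic time-memory trade-off.
\emph{IEEE Trans. Inf. Theory}, 26(4):401--406, 1980.

\bibitem{KarpRabin}
R.~M. Karp and M.~O. Rabin.
Efficient randomized pattern-matching algorithms.
\emph{IBM J. Res. Dev.}, 31(2):249--260, 1987.

\bibitem{KK19}
D.~Kempa and T.~Kociumaka.
String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure.
In \emph{Proc. STOC}, 2019.

\bibitem{KR}
T.~Kociumaka and J.~Radoszewski.
Space-efficient $k$-mismatch text indexes.
In \emph{Proc. SODA}, 2026. arXiv:2510.26264.

\bibitem{Kuszmaul}
J.~Kuszmaul and W.~Kuszmaul.
Dynamic and optimal function inversion in the small-time regime.
arXiv:2609.20240, 2026.

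\bibitem{LV}
G.~M. Landau and U.~Vishkin.
Fast parallel and serial approximate string matching.
\emph{J. Algorithms}, 10(2):157--169, 1989.

\bibitem{NS}
M.~Naor and M.~Sieradzki.
Prism tables: Improving time-memory tradeoffs for function inversion.
arXiv:2611.41810, 2026.

\bibitem{Oechslin}
P.~Oechslin.
Making a faster cryptanalytic time-memory trade-off.
In \emph{Proc. CRYPTO}, 2003.

\bibitem{Yao}
A.~C.-C. Yao.
Coherent functions and program checkers.
In \emph{Proc. STOC}, 1990.

\end{thebibliography}

\appendix
\section{Deferred proofs}\label{sec:appendix}

In both proofs, $D'$ is a prime with $D<D'\le2D$, and we identify $[D']$ with the field of that size.

\begin{proof}[Proof of Lemma~\ref{lm:sample}]
If $t>D$, the empty set will do. Otherwise let $r=\lceil16qD'/t\rceil$. If $r\ge D'$, then $t=\Oh(\log n)$ and we take all of $[D]$. If $r<D'$, choose a random polynomial $g$ of degree less than $q$, and take those of the values $g(0),\dots,g(r-1)$ that lie in $[D]$. These values are uniform and $q$-wise independent. The expected number of them among $t$ given elements is between $16q$ and $16q+1$. By Fact~\ref{fct:tail}, the actual number is positive and $\Oh(q)$, except with probability $8\cdot2^{-q}$. There are at most $D$ sets of $t$ consecutive elements, so $g$ works with probability at least $1/2$.
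\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:rainbow}]
We use rainbow tables~\cite{Oechslin} with pairwise independent functions, as in~\cite{DGYZ,NS}. Extend $G$ to $[D']$ by $G(x)=x$ for $x\ge D$, and increase $\Delta$ by one.

One table is built as follows. Choose independent, uniformly random affine maps $g_1,\dots,g_\rho$ of the field, and let $C=\lceil D'/(4\Delta\rho)\rceil$. For $c\in[C]$, \emph{chain} $c$ is defined by
\[
y^c_0=c,\qquad x^c_s=g_s(y^c_{s-1}),\qquad y^c_s=G(x^c_s)\qquad(1\le s\le\rho).
\]
We store the maps. For each chain whose endpoint $y^c_\rho$ is shared with no other chain, we store the pair $(y^c_\rho,c)$ in a sorted array. The table \emph{covers} $x$ if $x=x^c_s$ for some stored chain $c$ and some $s$.

Given $y$, we try every $s$. We assume that $y$ is the $s$-th value of a chain, compute the resulting endpoint, and look it up. If we find a chain $c$, we recompute $x^c_s$, and output it if it lies in $[D]$ and $G(x^c_s)=y$. This takes $\Oh(\rho^2)$ evaluations and finds every covered preimage of $y$.

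Fix $x$ and a chain $c$. The elements $x^c_1,\dots,x^c_\rho$ are independent and uniform, so they include $x$ with probability $1-(1-1/D')^\rho\ge\rho/(2D')$. Condition on all these elements. This fixes one value of each $g_s$. The maps remain independent, and each is still uniform at every other argument.

Say that another chain $c'$ \emph{interferes} at step $s$ if $y^{c'}_s=y^c_s$ or $x^{c'}_s=x$. If it has not interfered before step $s$, then $y^{c'}_{s-1}\ne y^c_{s-1}$, so $x^{c'}_s$ is uniform and the chain interferes with probability at most $(\Delta+1)/D'$. The probability that any chain ever interferes is therefore at most $(C-1)\rho\cdot2\Delta/D'\le1/2$. If none does, then $c$ is stored and no other chain contains $x$.

The events ``chain $c$ contains $x$ and no chain interferes with it'' are disjoint for different $c$. So the table covers $x$ with probability at least $C\rho/(4D')\ge1/(16\Delta)$. We take $\lceil16\Delta\ln(2D')\rceil$ independent tables. With probability at least $1/2$ they cover every element, and we fix such a choice. Each table has $\Oh(C+\rho)$ words, which gives the stated bounds. Given all values of $G$, the tables are built and checked in $\Ot(D+\Delta\rho)$ time.
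\end{proof}

\end{document}
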